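# Sharp global well-posedness for the Kawahara equation on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kawahara equation is globally well-posed in $H^s(\mathbb R)$ for $s\ge-2$, including the endpoint, with a polynomial bound on the growth of negative Sobolev norms. The range is optimal. The best previous range was $s\ge-38/21$. The same proof gives the optimal range $s\ge-n$ for the analogous equations of every order $2n+1\ge5$.

## 1. Introduction

Consider real-valued solutions of the Kawahara equation
$$\partial_tu-\partial_x^5u+\beta\partial_x^3u+\partial_x(u^2)=0,\qquad u(0)=u_0\in H^s(\mathbb R),\quad\beta\in\mathbb R.\tag{1.1}$$

### Known results

After the work in [CDT, WCD, CLMW, CG], Kato [K1] proved that (1.1) is locally well-posed for $s\ge-2$ and that the flow map is discontinuous for $s<-2$. Okamoto [O] proved norm inflation for $s<-2$.

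Global well-posedness was proved for $s\ge0$ in [CDT], for $s>-1/2$ in [WCD], for $s>-63/58$ in [YL], and for $s\ge-7/4$ in [CG]. Kato [K2] reached
$$s\ge-\tfrac{38}{21},$$
with growth $O(|t|^{7/(10s+25)})$ of the $H^s$ norm for negative $s$. To my knowledge this has remained the best global result; see also the account in [GL]. It leaves open the range $-2\le s<-38/21$.

### New results

**Theorem 1.** *Let $-2\le s\le0$. Then (1.1) is globally well-posed in $H^s(\mathbb R)$, in the sense of Theorem 2(a) below, and*
$$\|u(t)\|_{H^s}\le C_{s,\beta}\Big[(1+\|u_0\|_{H^s})^{31/7}(1+|t|)\Big]^{\frac{14|s|}{147-62|s|}}\|u_0\|_{H^s}.$$

Thus (1.1) is globally well-posed in $H^s(\mathbb R)$ exactly when $s\ge-2$. The growth exponent is $28/23$ at $s=-2$. It is smaller than Kato's throughout $-38/21\le s<0$, since the comparison reduces to $(7-2|s|)(21-10|s|)>0$.

Theorem 1 is a case of a more general result. Let $n\ge2$ be an integer, $d=2n+1$ and $D=-i\partial_x$, and consider
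$$\partial_tu=ip(D)u-\partial_x(u^2),\qquad p(\xi)=\xi^d+\sum_{k=1}^{n-1}\beta_k\xi^{d-2k},\quad\beta_k\in\mathbb R.\tag{1.2}$$
Equation (1.1) corresponds to $p(\xi)=\xi^5+\beta\xi^3$.

It is classical that real data in $H^\infty=\bigcap_rH^r$ give unique global solutions in $C^\infty(\mathbb R;H^\infty)$, which we call *smooth solutions*. Indeed, the energy method gives a local solution that continues while $\|u_x\|_{L^\infty}$ is bounded. The conserved quantities $\int u^2$ and $\int(\frac12u\,\frac{p(D)}Du-\frac13u^3)$ bound the $H^n$ norm, and hence $\|u_x\|_{L^\infty}$.

For a compact interval $J$, put
$$\|u\|_{Z^s(J)}=\sup_{t\in J}\|u(t)\|_{H^s}+\sup_{x_0\in\mathbb R}\|u\|_{L^2(J\times[x_0,x_0+1])}.$$

**Theorem 2.**

*(a) Let $-n\le s\le0$. The solution map of (1.2) on $H^\infty$ has a unique continuous extension $H^s\to C(\mathbb R;H^s)$. For every $T>0$, the extension is Lipschitz from bounded subsets of $H^s$ into $Z^s([-T,T])$. The resulting functions belong to $L^2_{\rm loc}(\mathbb R^2)$, solve (1.2) in distributions, and satisfy*
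$$\|u(t)\|_{H^s}\le C_{s,p}\big[(1+\|u_0\|_{H^s})^\gamma(1+|t|)\big]^\theta\|u_0\|_{H^s},\tag{1.3}$$
*where*
$$\gamma=\frac{16n-1}{4n-1},\qquad\theta=\frac{|s|}{6n-\frac32-\gamma|s|}.$$

*(b) Let $s<-n$, $r\in\mathbb R$ and $T>0$. The solution map on $H^\infty$ is discontinuous at $0$ from the $H^s$ topology to $C([0,T];H^r)$.*

The denominator of $\theta$ is positive because $\gamma\le31/7$. The local solutions of [K1] are limits of smooth solutions, so they agree with ours and all extend globally. The proof does not use the results of [K1, K2].

### Method and credit

In [K2], the high×high→low interaction forces a weaker norm at low frequencies, and this weakens the almost conservation law. We first remove all high×high interactions by a change of unknown $u=v+B(v,v)$. We then construct the almost conserved energy for $v$, which is controlled in an ordinary Bourgain space.

The change of unknown is a partial normal form in the sense of Shatah [S]. It is the higher-order analogue of the transform that Chapouto, Correia and Ramos [CCR] use for the local theory of KdV. The energy corrections follow the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao [CKSTT], applied to (1.1) in [CG, K2].

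Two facts make the combination work. The quartic term in the energy identity for $v$ vanishes on the resonant set for reasons of symmetry alone. The quintic term has a symbol of size $O(N^n)$ at maximal frequency $N$, while dispersion gains $N^{1/2-2n}$.

## 2. Notation and resonance identities

Write $\sigma=-s\in[0,n]$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $U(t)=e^{itp(D)}$. Our convention is $f(x)=\int e^{ix\xi}\hat f(\xi)\,d\xi$, and $\tilde f(\omega,\xi)$ is the corresponding space-time transform. The operators $P_{\ge M}$ and $P_{\le M}$ are the sharp projections onto $|\xi|\ge M$ and $|\xi|\le M$.

Put
$$\kappa=1-\frac3{2d}\ge\frac7{10},\qquad\text{so that}\quad d\kappa=2n-\tfrac12,\quad\gamma=3+\frac1\kappa.$$

**Scaling.** Let $[p]=\max_k|\beta_k|^{1/(2k)}$. If $u$ solves (1.2), then
$$u_\lambda(t,x)=\lambda^{-2n}u(\lambda^{-d}t,\lambda^{-1}x)$$
solves (1.2) with $p_\lambda(\xi)=\lambda^{-d}p(\lambda\xi)$, and $[p_\lambda]=[p]/\lambda$. For $\lambda\ge1$,
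$$\lambda^{-d\kappa}\|u(t)\|_{H^s}\le\|u_\lambda(\lambda^dt)\|_{H^s}\le\lambda^{\sigma-d\kappa}\|u(t)\|_{H^s}.\tag{2.1}$$

Through Section 6 we assume $[p]\le\delta_0$, where $\delta_0=\delta_0(n)>0$ is small. Constants are uniform in such $p$.

**Multilinear expressions.** For a symbol $a$ on $\mathbb R^k$, define
$$\Pi_a(f_1,\dots,f_k)=\int e^{ix\xi}a(\xi_1,\dots,\xi_k)\prod_j\hat f_j(\xi_j)\,d\xi_1\cdots d\xi_k,\qquad\xi=\sum_j\xi_j.$$
For a symbol on $\Gamma_k=\{\xi_1+\dots+\xi_k=0\}$, define
$$\Lambda_k(a;f_1,\dots,f_k)=2\pi\int_{\Gamma_k}a\prod_j\hat f_j(\xi_j)\,d\xi_2\cdots d\xi_k.$$
We abbreviate $\Lambda_k(a;v,\dots,v)$ to $\Lambda_k(a;v)$. In both settings we write
$$N=\max_j|\xi_j|.$$

**Resonances.** Let $\Omega_k=\sum_jp(\xi_j)$ on $\Gamma_k$. On $\Gamma_4$ use the coordinates $y_j=\xi_1+\xi_{j+1}$, $j=1,2,3$. The four frequencies are the numbers $\frac12(\pm y_1\pm y_2\pm y_3)$ with an even number of minus signs, and $|y|^2=\sum\xi_j^2$. Since $p$ is odd, three applications of the fundamental theorem of calculus give
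$$\Omega_4=y_1y_2y_3K(y),\qquad K(y)=\frac12\int_{[-1/2,1/2]^3}p'''(z\cdot y)\,dz.\tag{2.2}$$
The polynomial $K$ is symmetric and even in each variable. Setting $\xi_4=0$ gives
$$\Omega_3=\xi_1\xi_2\xi_3K(\xi_1,\xi_2,\xi_3).\tag{2.3}$$
For (1.1), $K(y)=\frac52|y|^2+3\beta$.

The leading homogeneous part of $K$ has degree $2n-2$ and is positive away from $0$. We can therefore fix $\delta_0$ so that
$$K(y)\sim|y|^{2n-2}\qquad\text{for }|y|\ge\tfrac1{100},\tag{2.4}$$
and so that, for $|\xi|\ge\frac1{100}$ and $|\eta|\le\frac34|\xi|$,
$$p'(\xi)\sim\xi^{2n},\qquad|p''(\xi)|\sim|\xi|^{2n-1},\qquad p'(\xi)-p'(\eta)\sim\xi^{2n}.\tag{2.5}$$

## 3. Space-time estimates

Let $Y$ be the space of functions
$$f(t)=\int e^{it\omega}U(t)f_\omega\,d\omega,\qquad\|f\|_Y=\int\|f_\omega\|_{L^2}\,d\omega<\infty.$$
Here $\hat f_\omega(\xi)=\tilde f(\omega+p(\xi),\xi)$. For a time scale $\tau\ge1$, define the Bourgain norms [B]
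$$\|f\|_{X_\tau^\nu}=\tau^{-1/2}\big\|\langle\tau(\omega-p(\xi))\rangle^\nu\tilde f\big\|_{L^2_{\omega,\xi}}.$$
The Minkowski and Cauchy–Schwarz inequalities give, for $\nu>1/2$ and uniformly in $\tau$,
$$\|f\|_{L^\infty_tL^2_x}\le\|f\|_Y\lesssim\|f\|_{X^\nu_\tau},\qquad\|\phi(t)f\|_Y\le\|\hat\phi\|_{L^1}\|f\|_Y.$$

These norms depend only on $|\tilde f|$. In the multilinear estimates below we may therefore assume $\tilde f_j\ge0$ and replace a symbol by any pointwise majorant of its absolute value.

Let $W$ be the bilinear operator with symbol
$$|\xi_1|^n\,\mathbf 1\{|\xi_1|\ge\tfrac1{100},\ |\xi_2|\le\tfrac34|\xi_1|\}.$$

**Lemma 3.** *For $M\ge1/32$ and $\nu>1/2$,*
$$\|P_{\le M}f\|_{L^\infty_{t,x}}\lesssim M^{1/2}\|f\|_Y,\tag{3.1}$$
$$\|P_{\ge M}f\|_{L^6_{t,x}}\lesssim M^{-(2n-1)/6}\|f\|_Y,\tag{3.2}$$
$$\||D|^nP_{\ge1}f\|_{L^\infty_xL^2_t}\lesssim\|f\|_Y,\tag{3.3}$$
$$\|W(f,g)\|_{L^2_{t,x}}\lesssim\|f\|_Y\|g\|_Y,\tag{3.4}$$
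$$\|P_{\ge M}f\|_{L^4_{t,x}}\lesssim\tau^{1/8}M^{-(2n-1)/8}\|f\|_{X^\nu_\tau}.\tag{3.5}$$

*Proof.* By Minkowski's inequality, it suffices to prove (3.1)–(3.4) for free waves, with the $L^2$ norms of the data on the right.

Estimate (3.1) is Bernstein's inequality. Estimates (3.2) and (3.3) are the standard Strichartz and local smoothing estimates; see [KPV]. To check uniformity in $p$, note that (2.5) and van der Corput's lemma give the dispersive bound $(M^{2n-1}|t|)^{-1/2}$ on $M/2\le|\xi|\le4M$. The $TT^*$ argument and dyadic summation give (3.2). The substitution $\omega=p(\xi)$ and Plancherel's theorem in $t$ give (3.3).

For (3.4), consider the map
$$(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\ p(\xi_1)+p(\xi_2)).$$
On the support of the symbol, its Jacobian has size $\xi_1^{2n}$ by (2.5). The map is at most $2n$-to-one there, because $p(\xi_1)+p(\xi-\xi_1)$ has degree $2n$ in $\xi_1$ when $\xi\neq0$. Changing variables and using Plancherel's theorem proves (3.4).

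Finally, (3.5) follows from (3.2), the inequality $\|f\|_4\le\|f\|_2^{1/4}\|f\|_6^{3/4}$, and $\|f\|_{L^2_{t,x}}\lesssim\tau^{1/2}\|f\|_{X_\tau^\nu}$. ∎

**Lemma 4.** *Suppose $\|f_j\|_Y\le1$ for all $j$.*

*(a) If $k\in\{3,4\}$, $M\ge1/16$ and $|a|\le\mathbf 1\{N\ge M\}$ on $\mathbb R^k$, then*
$$\|\Pi_a(f_1,\dots,f_k)\|_{L^2_{t,x}}\lesssim M^{k/2-1-n}.$$

*(b) If $|a|\le N^n\langle\xi\rangle^{1-n}\mathbf 1\{N\ge1\}$ on $\mathbb R^3$, then*
$$\|\Pi_a(f_1,f_2,f_3)\|_{L^2_{t,x}}\lesssim1.$$

*(c) If $M\ge1/4$, $|a|\le\mathbf 1\{M\le N\le2M\}$ on $\Gamma_5$, and $\phi\in C_c(\mathbb R)$, then*
$$\Big|\int\phi(t)\Lambda_5(a;f_1(t),\dots,f_5(t))\,dt\Big|\lesssim M^{1/2-2n}\|\hat\phi\|_{L^1}.$$

*Proof.* In (c), first absorb $\phi$ into one of the factors. In each part the majorant is symmetric, so we may restrict to $|\xi_1|\ge|\xi_2|\ge\cdots$.

(a) The exponent is negative, so it suffices to treat $M\le|\xi_1|\le2M$ and sum dyadically. Let $k=3$. By (3.1) and (3.4), the region $|\xi_3|\le\frac34|\xi_1|$ contributes at most
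$$M^{-n}\|W(f_1,f_3)\|_{L^2}\|P_{\le2M}f_2\|_{L^\infty}\lesssim M^{1/2-n}.$$
In the remaining region all three frequencies have size at least $3M/4$, and (3.2) gives the same bound. For $k=4$, put the fourth factor in $L^\infty$, at a cost of $M^{1/2}$.

(b) Since $n\ge2$ and $L^1(\mathbb R)\subset H^{-1}(\mathbb R)$, the region $|\xi_3|\le\frac34|\xi_1|$ contributes at most
$$\big\|\langle D\rangle^{-1}\big(W(f_1,f_3)f_2\big)\big\|_{L^2_{t,x}}\lesssim\|W(f_1,f_3)\|_{L^2_{t,x}}\|f_2\|_{L^\infty_tL^2_x}\lesssim1.$$
In the remaining region every $|\xi_j|$ lies in $[\frac34N,N]$. Two of the frequencies have the same sign, so $|\xi|\ge N/2$ and $|a|\lesssim N$. By (a), the contribution is at most a constant times
$$\sum_{M=1,2,4,\dots}M^{3/2-n}<\infty.$$

(c) The five frequencies sum to zero, so $|\xi_2|\ge|\xi_1|/4\ge M/4$. At least three of them have the same sign, so $3|\xi_5|\le2|\xi_1|$. By Cauchy–Schwarz, (3.4) and (a), the integral is bounded by
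$$M^{-n}\|W(f_1,f_5)\|_{L^2}\,\|\Pi_{\mathbf 1\{N\ge M/4\}}(f_2,f_3,f_4)\|_{L^2}\lesssim M^{-n}M^{1/2-n}.\qquad∎$$

We need a quadratic estimate only at the $L^2$ level.

**Lemma 5.** *If $\tau^{1/d}[p]\le\delta_0$ and $|a(\xi_1,\xi_2)|\le|\xi_1+\xi_2|$, then*
$$\tau\|\Pi_a(f,g)\|_{X_\tau^{-1/4}}\lesssim\tau^\kappa\|f\|_{X_\tau^{3/4}}\|g\|_{X_\tau^{3/4}}.$$

*Proof.* We may take $\Pi_a(f,g)=|D|(fg)$. The map $f\mapsto f^\tau=\tau^{1/(2d)}f(\tau t,\tau^{1/d}x)$ is an isometry from $X_\tau^\nu$ onto the space $X_1^\nu$ associated with $p_{\tau^{-1/d}}$. Also
$$(|D|(fg))^\tau=\tau^{\kappa-1}|D|(f^\tau g^\tau).$$
It therefore suffices to treat $\tau=1$. By symmetry, assume $|\xi_1|\ge|\xi_2|$.

The region $|\xi_1|\le1$ is bounded in $L^2_{t,x}$ by $2\|P_{\le1}f\|_{L^\infty}\|g\|_{L^2}$. The region $|\xi_1|\ge1$, $|\xi_2|\le\frac34|\xi_1|$ is bounded in $L^2_{t,x}$ by (3.4).

In the remaining region, (2.3) and (2.4) give
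$$|p(\xi)-p(\xi_1)-p(\xi_2)|\gtrsim|\xi|\,\xi_1^{2n}\gtrsim|\xi|^d.$$
Let $L_j=\langle\omega_j-p(\xi_j)\rangle$ and $L_0=\langle\omega_1+\omega_2-p(\xi)\rangle$. Since $d\ge5$, we obtain $|\xi|\lesssim(L_0L_1L_2)^{1/5}$. The factor $L_0^{1/5}$ is absorbed by the output weight $L_0^{-1/4}$. After absorbing $L_1^{1/5}$ and $L_2^{1/5}$, the inputs lie in $X_1^{11/20}$ and have frequencies of size at least $3/4$. Their product is in $L^2$ by (3.5). ∎

Fix a real $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-2,2]$. We use the standard linear estimate
$$\Big\|\psi(t/\tau)\Big(U(t)f+\int_0^tU(t-t')\mathbf 1_J(t')g(t')\,dt'\Big)\Big\|_{X_\tau^{3/4}}\lesssim\|f\|_{L^2}+\tau\|g\|_{X_\tau^{-1/4}},\tag{3.6}$$
which is uniform in $\tau$, $p$ and the interval $J$. After conjugating by $U(t)$ and rescaling time, it follows from [GTV, Lemma 2.1] or [T, §2.6], together with the uniform boundedness of multiplication by $\mathbf 1_J$ on $H^{-1/4}(\mathbb R)$. Note also that
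$$\tau\|g\|_{X_\tau^{-1/4}}\lesssim\tau^{1/2}\|g\|_{L^2_{t,x}}.\tag{3.7}$$

## 4. The change of unknown

Fix a smooth even function $h$ with $0\le h\le1$, $h=0$ on $[-1,1]$, and $h=1$ outside $[-2,2]$. Put
$$m(\xi)=1-h(\xi)+h(\xi)|\xi|^{-\sigma},\qquad I=m(D),$$
and define
$$\|f\|_{\mathcal H}=\|If\|_{L^2}\sim\|f\|_{H^s},\qquad\|f\|_{\mathcal Y}=\|If\|_Y,\qquad\|f\|_{\mathcal X}=\|If\|_{X_\tau^{3/4}}.$$

The *normalized symbol* of an operator or a form is, respectively,
$$a^\sharp=\frac{m(\xi)\,a}{\prod_jm(\xi_j)}\quad\text{on }\mathbb R^k,\qquad a^\sharp=\frac a{\prod_jm(\xi_j)}\quad\text{on }\Gamma_k.$$
Thus $I\Pi_a(f_1,\dots)=\Pi_{a^\sharp}(If_1,\dots)$ and $\Lambda_k(a;f_1,\dots)=\Lambda_k(a^\sharp;If_1,\dots)$. When an operator is substituted into another operator or into a form, the normalized symbols multiply.

For a positive weight $V$, write $a\in S(V)$ if $a$ is smooth and $|\partial^\alpha a|\le C_\alpha V$ for every $\alpha$. No gain from differentiation is required. We have $m^{\pm1}\in S(\langle\xi\rangle^{\mp\sigma})$ and $\langle\xi\rangle\lesssim\prod\langle\xi_j\rangle$. Since $\sigma\le n$,
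$$a\in S(V)\quad\Longrightarrow\quad a^\sharp\in S\Big(V\langle\xi\rangle^{-n}\prod_j\langle\xi_j\rangle^n\Big).\tag{4.1}$$

Define $B=\Pi_b$ and $Q=\Pi_q$ by
$$b=\frac{h(\xi_1)h(\xi_2)}{\xi_1\xi_2K(\xi_1,\xi_2,\xi)},\qquad q=-i\xi\big(1-h(\xi_1)h(\xi_2)\big),\qquad\xi=\xi_1+\xi_2.$$
Both operators are symmetric and preserve real-valuedness.

By (2.4), $b\in S(\langle\xi_1\rangle^{-n}\langle\xi_2\rangle^{-n})$. On the support of $q$, one input frequency has size at most $2$, so $m(\xi)\sim m(\xi_1)m(\xi_2)$. Therefore
$$b^\sharp\in S(\langle\xi\rangle^{-n}),\qquad q^\sharp\in S(\langle\xi\rangle),\qquad|q^\sharp|\lesssim|\xi|.\tag{4.2}$$

For $r\ge-n$ we have $\langle\xi\rangle^{r+n}|b|\lesssim_r\langle\xi_1\rangle^r\langle\xi_2\rangle^r$. Since $\langle\xi\rangle^{1-n}\in L^2$, Cauchy–Schwarz gives
$$\|B(f,g)\|_{H^{r+1}}\lesssim_r\|f\|_{H^r}\|g\|_{H^r}.\tag{4.3}$$

In particular, $B$ is bounded on $\mathcal H$. Choose $0<\rho<1/2$ so that $2B(v,\cdot)$ has operator norm at most $1/2$ on $\mathcal H$ whenever $\|v\|_{\mathcal H}\le2\rho$. By the contraction principle, every real $u$ with $\|u\|_{\mathcal H}<\rho$ has a unique representation
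$$u=v+B(v,v),\qquad v\text{ real},\quad\|v\|_{\mathcal H}\le2\rho.\tag{4.4}$$
The map $u\mapsto v$ is smooth by the inverse function theorem, and
$$\tfrac12\|v-v'\|_{\mathcal H}\le\|u-u'\|_{\mathcal H}\le\tfrac32\|v-v'\|_{\mathcal H}.\tag{4.5}$$

For $\|v\|_{\mathcal H}\le2\rho$, put $w=B(v,v)$ and
$$\begin{aligned}F_2&=Q(v,v),&F_3&=-2\partial_x(vw)-2B(v,F_2),\\F_4&=-\partial_x(w^2)-2B(v,F_3),\qquad&G&=-2\big(1+2B(v,\cdot)\big)^{-1}B(v,F_4).\end{aligned}$$
Let $F(v)=F_2+F_3+F_4+G$.

**Lemma 6.** *Let $u$ be a smooth solution with $\|u(t)\|_{\mathcal H}<\rho$ on an interval $J$. Then $v\in C^1(J;H^r)$ for every $r$, and*
$$\partial_tv=ip(D)v+F(v).\tag{4.6}$$

*Proof.* We have $v\in C^1(J;\mathcal H)$. Higher regularity follows by induction from $v=u-B(v,v)$ and (4.3).

Let $f=(\partial_t-ip(D))v$. By (2.3),
$$i\big(p(\xi_1)+p(\xi_2)-p(\xi)\big)b=-i\xi\,h(\xi_1)h(\xi_2).$$
Hence $(\partial_t-ip(D))w=2B(v,f)-\partial_x\big((h(D)v)^2\big)$. Substituting $u=v+w$ into (1.2) gives
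$$f+2B(v,f)=Q(v,v)-2\partial_x(vw)-\partial_x(w^2).$$
By its definition, $F(v)$ solves the same linear equation. Since $1+2B(v,\cdot)$ is invertible on $\mathcal H$, we have $f=F(v)$. ∎

Write $F_k=\Pi_{a_k}(v,\dots,v)$, with the symbols given by the formulas above.

**Lemma 7.** *The symbols $a_2,a_3,a_4$ are purely imaginary, and odd under a simultaneous change of sign of all frequencies. The symbols $a_3,a_4$ vanish for $N\le1$, and*
$$a_2^\sharp,\ a_3^\sharp,\ a_4^\sharp\in S(\langle N\rangle^n).\tag{4.7}$$
*If $\|v\|_{\mathcal Y},\|v'\|_{\mathcal Y}\le A\le2\rho$, then*
$$\|F_3\|_{L^2_t\mathcal H}\lesssim A^3,\qquad\|F_4\|_{L^2_t\mathcal H}\lesssim A^4,\qquad\|G\|_{L^2_t\mathcal H}\lesssim A^5,\tag{4.8}$$
$$\|(F-F_2)(v)-(F-F_2)(v')\|_{L^2_t\mathcal H}\lesssim A^2\|v-v'\|_{\mathcal Y}.\tag{4.9}$$

*Proof.* The symbol $b$ is real and even, and each term contains exactly one factor $Q$ or $\partial_x$. This gives the parity. Each term of $a_3$ and $a_4$ contains a factor $h(\xi_j)$, which gives the support property.

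By (4.1) and (4.2), the normalized symbols lie in the following classes.

| Term | Class |
|---|---|
| $\partial_x(vw)$ | $S(\langle\xi_1\rangle^n\langle\xi\rangle^{1-n})$ |
| $B(v,Q(v,v))$ | $S(\langle\xi_2+\xi_3\rangle\langle\xi\rangle^{-n})$ |
| $\partial_x(w^2)$ | $S(\langle\xi\rangle^{1-n})$ |

Together with (4.2), this proves (4.7).

Lemma 4(b) bounds the first two terms in the table, and hence $F_3$. Lemma 4(a), with $k=4$ and $M=1$, bounds $\partial_x(w^2)$. The rest of (4.8) follows from
$$\|B(v,f)\|_{L^2_t\mathcal H}\lesssim\|v\|_{\mathcal Y}\|f\|_{L^2_t\mathcal H}.$$

The bounds for $F_3$ and $F_4$ are multilinear, so they apply to differences. By the resolvent identity, $(1+2B(v,\cdot))^{-1}$ is Lipschitz in $v$ on the ball $\|v\|_{\mathcal H}\le2\rho$, in operator norm. This proves (4.9). ∎

## 5. The modified energy

We construct
$$E=E_2+E_3+E_4,\qquad E_k(v)=\Lambda_k(e_k;v),$$
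with real, even, symmetric symbols $e_k$. In particular, $E$ is real on real functions.

Take $e_2=m(\xi_1)m(\xi_2)$, so that $E_2(v)=\|v\|_{\mathcal H}^2$. Write $E_k'[f]=k\Lambda_k(e_k;v,\dots,v,f)$. Along (4.6),
$$\frac d{dt}E_k(v)=\Lambda_k(i\Omega_ke_k;v)+E_k'[F(v)],\tag{5.1}$$
and $\Omega_2=0$.

### The cubic correction

Let $g(\xi)=\xi m(\xi)^2$. Symmetrization gives $E_2'[F_2]=\Lambda_3(i\mu_3;v)$, where
$$\mu_3=\frac23\sum_{j=1}^3g(\xi_j)\Big(1-\prod_{l\ne j}h(\xi_l)\Big).$$
Set $e_3=-\mu_3/\Omega_3$.

**Lemma 8.** *The symbol $e_3$ extends smoothly to $\Gamma_3$. It is real, even and symmetric, vanishes for $N\le1$, and satisfies $e_3^\sharp\in S(\langle N\rangle^{-2n})$.*

*Proof.* Both $\mu_3$ and $\Omega_3$ are real, odd and symmetric. For $N\le1$ we have $\mu_3=\frac23\sum\xi_j=0$. Since $g$ is odd and $h(0)=0$, the function $\mu_3$ also vanishes on each line $\xi_j=0$. These lines meet only at the origin. By (2.3) and (2.4), $e_3$ is therefore smooth, with uniform bounds on compact sets.

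Suppose $N>6$. If all $|\xi_j|>2$, then $\mu_3=0$. By symmetry, it remains to consider $|\xi_3|<3$. There $|\xi_1|,|\xi_2|>3$, both are comparable to $N$, and
$$\frac{\mu_3}{\xi_3}=-\frac23\big(1-h(\xi_3)\big)\int_0^1g'(\xi_1+z\xi_3)\,dz.$$
This function and all its derivatives are $O(m(\xi_1)^2)$, and $m(\xi_1)^2\sim\prod_jm(\xi_j)$. Dividing by $\xi_1\xi_2K$, which has size $N^{2n}$, proves the claim. ∎

### The quartic correction

Let $\mu_4$ be the symmetric symbol obtained by symmetrization in
$$E_2'[F_3]+E_3'[F_2]=\Lambda_4(i\mu_4;v).$$
By Lemmas 7 and 8, $\mu_4$ is real and odd, vanishes for $N\le1/2$, and satisfies $\mu_4^\sharp\in S(\langle N\rangle^n)$. Set $e_4=-\mu_4/\Omega_4$.

**Lemma 9.** *The symbol $e_4$ is real, even and symmetric, vanishes for $N\le1/2$, and satisfies*
$$|e_4^\sharp|\lesssim\langle y_1\rangle^{-1}\langle y_2\rangle^{-1}\langle y_3\rangle^{-1}.$$

*Proof.* Only the bound needs proof. The permutation $(12)(34)$ acts by $(y_1,y_2,y_3)\mapsto(y_1,-y_2,-y_3)$. Since $\mu_4^\sharp$ is invariant under this map and odd under $y\mapsto-y$, it is odd in $y_1$. In the same way it is odd in $y_2$ and in $y_3$. It therefore vanishes on all three coordinate planes.

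Apply the fundamental theorem of calculus in each variable $y_j$ with $|y_j|\le1$. Since $\mu_4^\sharp\in S(\langle y\rangle^n)$, this gives
$$|\mu_4^\sharp(y)|\lesssim\langle y\rangle^n\prod_{j=1}^3\min(1,|y_j|).$$
On the support of $\mu_4$ we have $K(y)\sim\langle y\rangle^{2n-2}\ge\langle y\rangle^n$. The claim follows from (2.2). ∎

**Lemma 10.** *For $k=2,3,4$,*
$$|\Lambda_k(e_k;f_1,\dots,f_k)|\lesssim\prod_j\|f_j\|_{\mathcal H}.$$

*Proof.* Let $g_j=|\widehat{If_j}(\xi_j)|$. The case $k=2$ is Cauchy–Schwarz. For $k=3$, use $|e_3^\sharp|\lesssim\langle\xi_3\rangle^{-1}$ and apply Cauchy–Schwarz first in $\xi_2$ and then in $\xi_3$.

For $k=4$, put
$$V=\langle\xi_1+\xi_3\rangle^{-1}\langle\xi_2+\xi_3\rangle^{-1}=\langle\xi_1+\xi_3\rangle^{-1}\langle\xi_1+\xi_4\rangle^{-1}.$$
By Lemma 9, the form is bounded by a constant times
$$\Big(\int_{\Gamma_4}Vg_1^2g_2^2\Big)^{1/2}\Big(\int_{\Gamma_4}Vg_3^2g_4^2\Big)^{1/2}.$$
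For fixed $\xi_1,\xi_2$, Cauchy–Schwarz gives $\int V\,d\xi_3\le\pi$. Likewise $\int V\,d\xi_1\le\pi$ for fixed $\xi_3,\xi_4$. This proves the bound. ∎

By Lemma 10 and (4.5), we may decrease $\rho$ so that the pair in (4.4) satisfies
$$\tfrac18\|u\|_{\mathcal H}^2\le E(v)\le8\|u\|_{\mathcal H}^2.\tag{5.2}$$
The number $\rho$ is now fixed.

### Almost conservation

We compare time averages of $E$. This avoids a sharp time cutoff in Lemma 4(c).

**Proposition 11.** *Let $u,v$ be as in Lemma 6, with $J=[t_*-\tau,t_*+\tau]$. Suppose $v|_J$ has an extension to $\mathbb R$ with $\mathcal Y$ norm at most $A\le2\rho$. Then*
$$\Big|\frac1\tau\int_{t_*}^{t_*+\tau}E(v)\,dt-\frac1\tau\int_{t_*-\tau}^{t_*}E(v)\,dt\Big|\lesssim A^5+\tau^{1/2}A^6.$$

*Proof.* Sum (5.1) over $k=2,3,4$. The cubic and quartic terms cancel by the choice of $e_3$ and $e_4$. Thus
$$\frac d{dt}E(v)=\Lambda_5(\mu_5;v)+\mathcal R,$$
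where
$$\begin{aligned}\Lambda_5(\mu_5;v)&=E_2'[F_4]+E_3'[F_3]+E_4'[F_2],\\\mathcal R&=E_2'[G]+E_3'[F_4+G]+E_4'[F_3+F_4+G].\end{aligned}$$
Lemma 10 and (4.8) give $\|\mathcal R\|_{L^2(J)}\lesssim A^6$. Hence $\|\mathcal R\|_{L^1(J)}\lesssim\tau^{1/2}A^6$.

The symbols $e_k^\sharp$ are bounded. By (4.7) and the support properties of $a_3$, $a_4$ and $e_4$,
$$|\mu_5^\sharp|\lesssim N^n\mathbf 1\{N\ge1/4\}.$$

Let $\phi(t)=(1-|t-t_*|/\tau)_+$, so that $\|\hat\phi\|_{L^1}=1$. Integration by parts shows that the difference of averages equals $\int\phi\,\frac d{dt}E(v)\,dt$. Decompose $\mu_5$ dyadically in $N$, which is legitimate because $v$ is smooth on $J$. Lemma 4(c), applied to the extension, gives
$$\Big|\int\phi\,\Lambda_5(\mu_5;v)\,dt\Big|\lesssim A^5\sum_{M=\frac14,\frac12,1,\dots}M^nM^{1/2-2n}\lesssim A^5.\qquad∎$$

## 6. Local and long-time bounds

In this section, $\tau\ge1$ and $\tau^{1/d}[p]\le\delta_0$. Constants are independent of $\tau$ unless indicated.

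**Proposition 12.** *There are $c_0>0$ and $C_0\ge1$, with $C_0c_0\le\rho/2$, for which the following holds. Let $u$ be a smooth solution with*
$$\varepsilon:=\|u(t_0)\|_{\mathcal H}\le c_0\tau^{-\kappa},$$
*and let $J=[t_0-2\tau,t_0+2\tau]$. Then $\sup_J\|u\|_{\mathcal H}\le C_0\varepsilon$, and $v|_J$ has an extension $\bar v$ with*
$$\|\bar v\|_{\mathcal X}+\|\bar v\|_{\mathcal Y}\le C_0\varepsilon.$$
*Any two such solutions satisfy*
$$\|u-u'\|_{Z^s(J)}\le C(\tau)\|u(t_0)-u'(t_0)\|_{H^s}.\tag{6.1}$$

*Proof.* We may take $t_0=0$ and $\varepsilon>0$. For each $T\in[0,2\tau]$ such that $\|u\|_{\mathcal H}<\rho$ on $[-T,T]$, define
$$v_T(t)=\psi(t/\tau)\Big(U(t)v(0)+\int_0^tU(t-t')\mathbf 1_{[-T,T]}(t')F(v(t'))\,dt'\Big).\tag{6.2}$$
By Lemma 6, $v_T=v$ on $[-T,T]$.

Let $A(T)=\|v_T\|_{\mathcal X}$. Since $F(v)$ is continuous in time with values in $\mathcal H$, (3.6) and (3.7) show that $A$ is finite and continuous, with $A(0)\lesssim\varepsilon$.

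While $A(T)$ is below a small fixed constant, we have $\|v_T\|_{\mathcal Y}\le2\rho$ and may replace $F(v)$ by $F(v_T)$ in (6.2). Apply (3.6). Estimate $F_2$ by Lemma 5 and (4.2), and estimate $F-F_2$ by (3.7) and (4.8). Since $\kappa\ge1/2$, this gives
$$A\le C(\varepsilon+\tau^\kappa A^2+\tau^{1/2}A^3)\le C_1(\varepsilon+\tau^\kappa A^2).$$
We take $C_1$ large enough that also $A(0)\le C_1\varepsilon$.

If $c_0$ is small, $A\le3C_1\varepsilon$ implies $A\le2C_1\varepsilon$. By continuity, $A(T)\le2C_1\varepsilon$ for every admissible $T$. By (4.5), $\|u\|_{\mathcal H}\le C_0\varepsilon\le\rho/2$ on $[-T,T]$, after fixing $C_0$ and decreasing $c_0$. The set of admissible $T$ is thus both open and closed in $[0,2\tau]$. Take $\bar v=v_{2\tau}$.

For two solutions, subtract the identities (6.2) and use Lemma 5 and (4.9). This gives
$$\|\bar v-\bar v'\|_{\mathcal X}\le C\|v(0)-v'(0)\|_{\mathcal H}+Cc_0\|\bar v-\bar v'\|_{\mathcal X}.$$
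For small $c_0$ the last term is absorbed. With (4.5), this controls $\sup_J\|u-u'\|_{H^s}$.

For the local $L^2$ norm, write
$$u-u'=(v-v')+B(v+v',v-v').$$
The first term is controlled by (3.1) and (3.3), because $1/m\lesssim\langle\xi\rangle^n$. For the second, note that $|b|\lesssim m(\xi_1)m(\xi_2)\mathbf 1\{|\xi_1|,|\xi_2|\ge1\}$. Hence (3.5) gives, for $M\ge1$,
$$\|B(P_{\ge M}f,P_{\ge M}g)\|_{L^2_{t,x}}\lesssim\tau^{1/4}M^{-(2n-1)/4}\|f\|_{\mathcal X}\|g\|_{\mathcal X}.\tag{6.3}$$
Taking $M=1$ completes the proof of (6.1). ∎

**Proposition 13.** *There are $c_1,C_2>0$, with $C_2c_1\le c_0$, such that every smooth solution with $\|u(0)\|_{\mathcal H}\le c_1\tau^{-\kappa}$ satisfies*
$$\sup_{|t|\le\tau^{1+3\kappa}}\|u(t)\|_{\mathcal H}\le C_2\|u(0)\|_{\mathcal H}.$$

*Proof.* Since $u(-t,-x)$ is also a solution, it suffices to treat $t\ge0$. Put
$$\varepsilon=\|u(0)\|_{\mathcal H},\qquad L=12C_0,\qquad C_2=C_0L,\qquad J_k=[k\tau,(k+1)\tau],$$
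and require $C_2c_1\le c_0$. Let $\bar E_k$ be the average of $E(v)$ over $J_k$, when this is defined.

We claim that for every integer $0\le k\le\tau^{3\kappa}$ there is $t_k\in J_k$ with $\|u(t_k)\|_{\mathcal H}\le L\varepsilon$.

Take $t_0=0$. Proposition 12 and (5.2) give $\bar E_0\le8C_0^2\varepsilon^2$.

Suppose that $1\le k\le\tau^{3\kappa}$ and that $t_0,\dots,t_{k-1}$ have been found. For each $j<k$, Proposition 12 applies at $t_j$, and its interval contains $J_j\cup J_{j+1}$. Apply Proposition 11 with $A=C_2\varepsilon$. Since $\tau^{1/2}A\le c_0$, we get
$$|\bar E_{j+1}-\bar E_j|\le C(C_2\varepsilon)^5.$$
Because $k\varepsilon^3\le c_1^3$, summation gives
$$\bar E_k\le\big(8C_0^2+CC_2^5c_1^3\big)\varepsilon^2\le16C_0^2\varepsilon^2,$$
provided $c_1$ is small. Choose $t_k\in J_k$ with $E(v(t_k))\le\bar E_k$. By (5.2),
$$\|u(t_k)\|_{\mathcal H}^2\le128C_0^2\varepsilon^2\le L^2\varepsilon^2.$$

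This proves the claim. Proposition 12 now bounds $\|u\|_{\mathcal H}$ by $C_2\varepsilon$ on each of these intervals $J_k$, and they cover $[0,\tau^{1+3\kappa}]$. ∎

## 7. Proof of Theorems 1 and 2(a)

Let $p$ now be arbitrary. Fix $T>0$ and $R_0\ge0$, and consider smooth data with $\|u_0\|_{H^s}\le R_0$. Put $R=C_*(1+R_0)$, where $C_*=C_*(s,p)\ge1$ is large. Define $\lambda\ge1$ and $\tau$ by
$$\lambda^{3d\kappa-\gamma\sigma}=R^\gamma(1+T),\qquad\tau^\kappa=R^{-1}\lambda^{d\kappa-\sigma}.$$
Here $3d\kappa-\gamma\sigma=6n-\frac32-\gamma\sigma>0$. Since $\kappa\gamma=1+3\kappa$,
$$\tau^{1+3\kappa}=R^{-\gamma}\lambda^{d+3d\kappa-\gamma\sigma}=\lambda^d(1+T).$$
In particular $\tau\ge1$. For $C_*$ large we also have
$$\tau^{1/d}[p_\lambda]=[p]\,(R\lambda^\sigma)^{-1/(d\kappa)}\le\delta_0$$
and, by (2.1),
$$\|u_\lambda(0)\|_{\mathcal H}\le C\lambda^{\sigma-d\kappa}R_0=C\frac{R_0}R\tau^{-\kappa}\le c_1\tau^{-\kappa}.$$

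Proposition 13 therefore applies to $u_\lambda$ on $[-\lambda^dT,\lambda^dT]$. For $|t|\le T$, (2.1) gives
$$\|u(t)\|_{H^s}\lesssim\lambda^{d\kappa}\|u_\lambda(0)\|_{H^s}\le\lambda^\sigma\|u_0\|_{H^s}=\big(R^\gamma(1+T)\big)^\theta\|u_0\|_{H^s}.$$
This proves (1.3) for smooth solutions.

For two smooth data in the ball of radius $R_0$, use the same $\lambda$ and $\tau$. Both rescaled solutions have $\mathcal H$ norm at most $c_0\tau^{-\kappa}$ throughout $[-\lambda^dT,\lambda^dT]$. Iterating (6.1) over $O(\tau^{3\kappa})$ intervals and undoing the scaling gives
$$\|u-u'\|_{Z^s([-T,T])}\le C(s,p,R_0,T)\|u_0-u_0'\|_{H^s}.$$

Since $H^\infty$ is dense in $H^s$, the solution map has a unique continuous extension. The extension inherits this Lipschitz bound and (1.3). Smooth approximations converge in $C([-T,T];H^s)$ for every $T$, and in $L^2_{\rm loc}(\mathbb R^2)$. Their squares thus converge in $L^1_{\rm loc}$, so the limit solves (1.2) in distributions.

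This proves Theorem 2(a). For $n=2$ we have $\gamma=31/7$ and $\theta=14|s|/(147-62|s|)$, which gives Theorem 1. ∎

## 8. Proof of Theorem 2(b)

For $n=2$ the discontinuity is due to Kato [K1]. We use the same high×high→low mechanism, which goes back to Bejenaru and Tao [BT].

By scaling, we may assume $[p]\le\delta_0$ and $T\ge1$. We apply Sections 3–6 with $\sigma=n$ and $\tau=1$.

Choose a real function $\varphi$ with $\hat\varphi\in C_c^\infty((-1,1))$ and $\int\varphi^3>0$. For $M\ge4$, set
$$f_M=2M^n\cos(Mx)\varphi(x),\qquad z_M=\psi(t)U(t)f_M.$$
Then $\|f_M\|_{\mathcal H}+\|z_M\|_{\mathcal X}\lesssim1$, while $f_M\to0$ in $H^s$ for every $s<-n$. Also $Q(z_M,z_M)=0$, since $h=1$ on the frequency support of $f_M$.

Let $u_M$ be the smooth solution with data $\varepsilon f_M$, where $\varepsilon>0$ is small. The error terms below are uniform in $M$. By (4.4),
$$v(0)=\varepsilon f_M-\varepsilon^2B(f_M,f_M)+O_{\mathcal H}(\varepsilon^3).$$
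Formula (6.2), Lemma 5 and (4.8) give $\bar v=\varepsilon z_M+O_{\mathcal X}(\varepsilon^2)$. Since $Q(z_M,z_M)=0$, the same estimates then show that the Duhamel term in (6.2) is $O_{\mathcal X}(\varepsilon^3)$. Hence, for $0\le t\le1$,
$$u_M=\varepsilon z_M-\varepsilon^2U(t)B(f_M,f_M)+\varepsilon^2B(z_M,z_M)+O_{\mathcal H}(\varepsilon^3).$$

Multiply by $U(t)\varphi$ and integrate over $[0,1]\times\mathbb R$. The first term contributes zero because the frequency supports are disjoint. The contribution of the third tends to zero as $M\to\infty$, by (6.3).

For the second term, let $K_0$ be the leading homogeneous part of $K$. Uniformly for $|\eta_1|,|\eta_2|\le1$,
$$M^{2n}b(M+\eta_1,-M+\eta_2)\longrightarrow-c,\qquad c=K_0(1,1,0)^{-1}>0.$$
Therefore $\int\varphi\,B(f_M,f_M)\,dx\to-2c\int\varphi^3$. Since $U(t)$ is unitary,
$$\liminf_{M\to\infty}\int_0^1\!\!\int u_M\,U(t)\varphi\,dx\,dt\ge2c\,\varepsilon^2\int\varphi^3-C\varepsilon^3.$$
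The right side is positive for a fixed small $\varepsilon$. Thus $u_M$ does not tend to zero in $C([0,1];H^r)$ for any $r$, although $u_M(0)\to0$ in $H^s$. ∎
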